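\documentclass[aps,preprint,amssymb,amsmath,eqsecnum,nofootinbib]{revtex4}
\newtheorem{question}{QUESTION}[section]
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newenvironment{pf}[1][PROOF]{\par\smallskip\noindent\textbf{#1:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hr}{\hat{\mathfrak{r}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tM}{\widetilde{M}}
\begin{document}
\title{Einstein's lift in a closed universe: what a classical anomaly reveals about the topology of space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
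Segre suggested that an observer inside Einstein's lift might detect the topology of space-time through a classical anomaly, that is, a non-removable central term in the Poisson algebra of the constants of motion of a charged particle. Without global hypotheses this inference is false. It is proved here, in a stronger form, for real-analytic space-times with closed space.

In every dimension, an anomaly at a single event forces every closed spacelike hypersurface to have infinite fundamental group. No Einstein equation, energy condition, causality condition or completeness is assumed, and the Killing fields may have any causal character.

In $3+1$ dimensions the possible closed Cauchy surfaces are then classified up to finite covers, under the further assumption that the symmetries are complete on the universal cover. Exactly six of the eight Thurston geometries occur. Spherical, hyperbolic and non-geometric spaces are all excluded.

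Both results rest on a general fact about momentum maps: equivariance can be restored not only on compact manifolds, as is classical, but on every manifold with more than one end.
\end{abstract}
\maketitle
\newpage
\tableofcontents
\newpage

\section{A local invariant of the lift and the global topology}\label{sec:local}

Let us start from a test particle of mass $m$ and charge $q\neq0$, with action
\begin{equation}
 S\;=\;-m\int d\tau\;+\;q\int A .
\end{equation}
It moves in a \emph{background} $(M,g,F)$: a connected Lorentzian manifold of dimension at least two, together with a closed 2-form $F$ of which $A$ is a local potential. The sources of $g$ and $F$ are arbitrary. The background is \emph{analytic} if $M$, $g$ and $F$ are real-analytic.

A \emph{symmetry} is a vector field $X$ with $L_Xg=0$ and $L_XF=0$. The germs of symmetries at an event $x$ form a finite-dimensional Lie algebra $\fg$, on which we put
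\begin{equation}\label{eq:c}
 c(X,Y)\;:=\;F_x(X,Y).
\end{equation}
I will say that the background is \emph{anomalous} at $x$ if there is no linear form $\ell$ on $\fg$ such that $c(X,Y)=\ell([X,Y])$ for all $X,Y$. As recalled in section \ref{sec:anomaly}, this means exactly that the local momentum map of the particle cannot be made equivariant. Two commuting symmetries with $F_x(X,Y)\neq0$ are enough to produce an anomaly. The property depends only on an arbitrarily small neighbourhood of $x$, such as the interior of a lift during a short time.

Segre \cite{Segre} proposed this anomaly as a local signature of a non-trivial global topology. He observed that an electromagnetic field is needed to produce it, and left open whether any topological conclusion follows. The closest results known to me are the following.
\begin{itemize}
\item The cohomological obstruction to equivariance is due to Souriau \cite{Souriau}. It vanishes for compact groups, for semisimple groups and for compact phase spaces \cite{MR}. None of these conditions is available here.
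\item The central extension for a charged particle is well known, both in uniform fields \cite{BCR} and on curved backgrounds \cite{Magazev,MB}. Hammer \cite{Hammer} studied how a given topology of a flat space-time affects the algebra of charges.
\item Manchak \cite{Manchak} proved that, for smooth space-times, observations generally fail to determine the global structure. For analytic space-times satisfying a completeness condition, Lassas, Oksanen and Yang \cite{LOY} obtained global uniqueness results from local measurements. Explicit links between local symmetry and spatial topology are known for locally homogeneous cosmologies \cite{KTH}.
\item For \emph{compact} manifolds, symmetry has been related to the fundamental group by Gromov \cite{Gromov}, D'Ambra \cite{DAmbra}, Farb and Weinberger \cite{FW} and Melnick \cite{Melnick}. A globally hyperbolic space-time is never compact, and its symmetries need not preserve any Cauchy surface.
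\end{itemize}

Two questions will occupy us.\footnote{A manifold is called closed if it is compact, connected and without boundary.}

\begin{question}\label{qu:one}
\textbf{\upshape QUESTION ON THE TOPOLOGICAL CONTENT OF THE ANOMALY}

If space is closed, does an anomaly inside the lift imply that space is multiply connected?
\end{question}

\begin{question}\label{qu:two}
\textbf{\upshape QUESTION ON THE SPACES COMPATIBLE WITH THE ANOMALY}

Which closed 3-manifolds remain possible once an anomaly has been found?
\end{question}

The answer to question \ref{qu:one} is affirmative in every dimension.

\begin{theorem}\label{th:one}
\textbf{\upshape THEOREM OF THE INFINITE FUNDAMENTAL GROUP}

Let $(M,g,F)$ be an analytic background which is anomalous at one event. For every closed spacelike hypersurface $\Sigma\subset M$, the image of $\pi_1(\Sigma)$ in $\pi_1(M)$ is infinite.
\end{theorem}

To answer question \ref{qu:two}, let us call \emph{regular closed universe} a globally hyperbolic analytic background with a closed Cauchy surface, such that every symmetry of the universal cover $\tM$ is a complete vector field. The last condition holds if $M$ is geodesically complete \cite[Ch.~9]{ONeill}. It also holds, whatever the singularities, if the symmetries are tangent to the lifts of the leaves of a foliation by closed spacelike hypersurfaces, since they are then Killing fields of complete Riemannian manifolds.

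\begin{theorem}\label{th:two}
\textbf{\upshape THEOREM OF THE SIX GEOMETRIES}

For a closed 3-manifold $\Sigma$ the following are equivalent:
\begin{enumerate}
\item[(a)] some finite cover of $\Sigma$ is a Cauchy surface of an anomalous regular closed universe;
\item[(b)] $\pi_1(\Sigma)$ is infinite, and some finite cover of $\Sigma$ is an oriented circle bundle over a closed oriented surface or a torus bundle over the circle.
\end{enumerate}
The universe in (a) can be chosen geodesically complete.
\end{theorem}

By geometrization \cite{Scott,AFW}, condition (b) says that $\Sigma$ carries one of the geometries
\begin{equation}
 \mathbb{E}^3,\qquad S^2\times\R,\qquad \mathbb{H}^2\times\R,\qquad
 \mathrm{Nil},\qquad \mathrm{Sol},\qquad \widetilde{SL}_2(\R).
\end{equation}
\newpage

\section{The anomaly of the constants of motion and its local character}\label{sec:anomaly}

This section fixes the notation. Its content is standard \cite{Souriau,Magazev}.

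Let $U$ be a simply connected neighbourhood of $x$ on which all the elements of $\fg$ are defined. For $X\in\fg$ the form $i_XF$ is closed, so there is a unique function $f_X$ on $U$ with
\begin{equation}
 df_X=-i_XF,\qquad f_X(x)=0 .
\end{equation}
Cartan's formula gives $d(F(X,Y))=L_Yi_XF=-i_{[X,Y]}F=df_{[X,Y]}$, and therefore
\begin{equation}\label{eq:Xf}
 Xf_Y\;=\;F(X,Y)\;=\;f_{[X,Y]}+c(X,Y).
\end{equation}
Inserting this in the identity $[X,Y]f_Z=XYf_Z-YXf_Z$ shows that $c$ is a 2-cocycle. The background is thus anomalous at $x$ exactly when the class $[c]\in H^2(\fg;\R)$ is non-zero.

The kinetic momenta of the particle satisfy $\{x^\mu,\pi_\nu\}=\delta^\mu_\nu$ and $\{\pi_\mu,\pi_\nu\}=qF_{\mu\nu}$. The functions $J_X:=X^\mu\pi_\mu+qf_X$ commute with the constraint $g^{\mu\nu}\pi_\mu\pi_\nu+m^2$, and
\begin{equation}
 \{J_X,J_Y\}\;=\;-[X,Y]^\mu\pi_\mu-qF(X,Y)\;=\;-J_{[X,Y]}-q\,c(X,Y).
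\end{equation}
The central term can be removed by adding constants to the $J_X$ if and only if $[c]=0$. Everything in this formula is defined inside the lift.

Suppose now that the background is analytic. Killing fields are then analytic, and every germ of Killing field on $\tM$ extends uniquely to all of $\tM$ \cite{Nomizu,Amores}. The equation $L_XF=0$ persists by analyticity. Hence $\fg$ is the algebra of all the symmetries of $\tM$, the $f_X$ are analytic functions on $\tM$, and by eq.~(\ref{eq:Xf}) the class $[c]$ is the same at every event.

It is convenient to absorb $c$ in the central extension $\hg:=\fg\oplus\R z$, in which the bracket of $X,Y\in\fg$ is $[X,Y]+c(X,Y)z$. Let $z$ act as the zero vector field and put $f_z:=1$. Then eq.~(\ref{eq:Xf}) reads $Xf_Y=f_{[X,Y]}$ for all $X,Y\in\hg$, and $f$ is a map into the affine space
\begin{equation}
 E\;:=\;\{\xi\in\hg^{*}\;:\;\xi(z)=1\}.
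\end{equation}
The cocycle $c$ is a coboundary if and only if some $\xi\in E$ vanishes on $[\hg,\hg]$. In other words,
\begin{equation}\label{eq:z}
 [c]\neq0\quad\Longleftrightarrow\quad z\in[\hg,\hg].
\end{equation}

By Palais' theorem \cite{Palais}, every homomorphism of $\fg$ into the vector fields of a manifold, whose image consists of complete fields, integrates to an action of a connected and simply connected Lie group $\cG$ depending only on $\fg$. I will write $e^{tX}$ for the element which acts as the time-$t$ flow of $X$, with $e^{tz}=1$. The group $\cG$ acts on $E$ by $e^{tX}\xi=\xi\circ\exp(t\,\mathrm{ad}X)$. Given a $\cG$-space $W$ and a map $\varphi:W\to E$, put $\varphi_Y(w):=\varphi(w)(Y)$. The map $\varphi$ is equivariant precisely when
\begin{equation}\label{eq:equiv}
 \frac{d}{dt}\,\varphi_Y(e^{tX}w)\;=\;\varphi_{[X,Y]}(e^{tX}w)
 \qquad\forall\,X,Y\in\hg .
\end{equation}
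In particular $f$ is equivariant whenever the symmetries are complete.
\newpage

\section{Non-equivariant momentum maps and the number of ends}\label{sec:ends}

In this section $\fg$ is any finite-dimensional real Lie algebra and $c$ is any 2-cocycle on it. All spaces are locally compact and Hausdorff, and $H^*_c$ denotes sheaf cohomology with compact supports and real coefficients.

Let us call a space $W$ \emph{wide} if $H^0_c(W)=H^1_c(W)=0$. We need four standard facts \cite{Iversen}. They follow, respectively, from the long exact sequence of a closed subset, the K\"unneth formula, the transfer, and passage to direct limits.
\begin{enumerate}
\item[(W1)] If a closed set $Z\subset W$ and its complement are wide, so is $W$.
\item[(W2)] Every product $\R^2\times Z$ is wide.
\item[(W3)] The base of a finite covering with wide total space is wide.
\item[(W4)] An increasing union of wide open sets is wide.
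\end{enumerate}
By contrast, if $N$ is compact and non-empty then $H^1_c(N\times\R)=H^0(N)\neq0$.

\begin{theorem}\label{th:ends}
\textbf{\upshape VANISHING THEOREM}

Suppose that $[c]\neq0$. Every space $W$ with a continuous $\cG$-action and a continuous equivariant map $\varphi:W\to E$ is wide.
\end{theorem}

The action is not required to be proper or free. The proof is a reduction to two nilpotent subalgebras.

\begin{lemma}\label{le:alg}
If $[c]\neq0$, then $z\in[\hr,\hr]$, where $\hr$ is the radical of $\hg$. Moreover $\hg$ has a nilpotent ideal $\fn$ and a nilpotent subalgebra $\fh$ such that $z\in[\fn,\fn]+[\fh,\fh]$.
\end{lemma}
\begin{pf}
Let $\mathfrak l$ be a Levi subalgebra of $\hg$. By eq.~(\ref{eq:z}), $z\in[\mathfrak l,\hg]+[\hr,\hr]$. By complete reducibility, $\hg$ is the direct sum of its $\mathfrak l$-invariants and of $[\mathfrak l,\hg]$. The projection on the first summand fixes $z$ and maps every ideal into itself. Hence $z\in[\hr,\hr]$.

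The ideal $\fn:=[\hr,\hr]$ is nilpotent by Lie's theorem. Let $\fh$ be a Cartan subalgebra of $\hr$; it is nilpotent and contains $z$. In the Fitting decomposition $\hr=\fh\oplus\mathfrak m$ we have $\mathfrak m=[\fh,\mathfrak m]\subset\fn$, so that
\begin{equation}
 z\;\in\;[\hr,\hr]\;\subset\;[\fh,\fh]+\mathfrak m+[\fn,\fn].
\end{equation}
The projection on $\fh$ along $\mathfrak m$ maps every $\fh$-submodule of $\hr$ into itself, in particular $[\fn,\fn]$. Applying it gives the claim.
\end{pf}

The next lemma uses a stratification of the kind familiar from the orbit method of Kirillov and Pukanszky \cite{Pukanszky}.

\begin{lemma}\label{le:nil}
Let $\varphi:W\to E$ be continuous and equivariant, and let $\fk\subset\hg$ be a nilpotent subalgebra. Let $W'\subset W$ be locally closed and invariant under the flows of $\fk$. If $\varphi(w)|_{[\fk,\fk]}\neq0$ for every $w\in W'$, then $W'$ is wide.
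\end{lemma}
\begin{pf}
In this proof ``invariant'' refers to the flows of $\fk$. Choose a basis $B_1,\dots,B_d$ of $\fk$ with $[\fk,B_j]\subset\fk_{j-1}:=\mathrm{span}(B_1,\dots,B_{j-1})$, and put $\lambda_{ji}:=\varphi_{[B_i,B_j]}$. Order the pairs $(j,i)$ lexicographically. Let $W_{ji}$ be the set of points of $W'$ at which $\lambda_{ji}$ is the first non-zero function. These sets partition $W'$, and each is open in the complement of the preceding ones. By (W1) it suffices to prove that each of them is wide.

The set $W_{ji}$ lies in the set $Z_j\subset W'$ where $\varphi$ vanishes on $[\fk,\fk_{j-1}]$. Since $[\fk,\fk_{j-1}]$ is an ideal of $\fk$, the set $Z_j$ is invariant. On $Z_j$, eq.~(\ref{eq:equiv}) shows that $\varphi_B$ is invariant for every $B\in\fk_{j-1}$. This applies to $\lambda_{j1},\dots,\lambda_{jd}$. Therefore $W_{ji}$ is invariant, and $\lambda:=\lambda_{ji}$ is a nowhere vanishing invariant function on it.

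Put $X:=B_i$, $Y:=B_j$, $u:=\varphi_Y/\lambda$ and $v:=-\varphi_X/\lambda$. By eq.~(\ref{eq:equiv}), $e^{sX}$ sends $(u,v)$ to $(u+s,v)$, while $e^{tY}$ sends $(u,v)$ to $(u,v+t)$. Consequently
\begin{equation}\label{eq:split}
 \R^2\times\{w\in W_{ji}:u(w)=v(w)=0\}\longrightarrow W_{ji},
 \qquad (s,t,w)\longmapsto e^{sX}e^{tY}w,
\end{equation}
is a homeomorphism, with inverse $w\mapsto(u,v,e^{-vY}e^{-uX}w)$. We conclude by (W2).
\end{pf}

\begin{pf}[PROOF OF THEOREM \ref{th:ends}]
Take $\fn$ and $\fh$ from lemma \ref{le:alg}. The set $W_1:=\{w:\varphi(w)|_{[\fn,\fn]}\neq0\}$ is open. It is $\cG$-invariant because $[\fn,\fn]$ is an ideal of $\hg$, and it is wide by lemma \ref{le:nil} with $\fk=\fn$. At a point $w\notin W_1$, the form $\varphi(w)$ vanishes on $[\fn,\fn]$ and takes the value $1$ on $z$, so it does not vanish on $[\fh,\fh]$. Hence $W\setminus W_1$ is wide by lemma \ref{le:nil} with $\fk=\fh$, and $W$ is wide by (W1).
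\end{pf}

\begin{corollary}\label{co:ends}
Let a connected Lie group act smoothly on a connected manifold $P$, preserving a closed 2-form $F$, and suppose that $i_XF$ is exact for every generator $X$. If $P$ is compact or has more than one end, the cocycle (\ref{eq:c}) is a coboundary.
\end{corollary}
\begin{pf}
The derivation of eq.~(\ref{eq:Xf}) did not use the metric, so it gives an equivariant map $f:P\to E$. But $H^0_c(P)\neq0$ if $P$ is compact, and $H^1_c(P)\neq0$ if $P$ has more than one end.
\end{pf}

When $F$ is symplectic, this says that on a manifold with more than one end every momentum map of a connected Lie group can be made equivariant.\footnote{Finite dimensionality is essential. For the algebra of all Hamiltonian vector fields, the Kostant--Souriau extension splits only on compact manifolds \cite[Cor.~3.6]{JV}.}

The corollary already covers the situation considered by Segre, that of a group of \emph{global} symmetries, and it needs no analyticity. If $M=\R\times\Sigma$ with $\Sigma$ closed, and $[c]\neq0$ on the Lie algebra of that group, then some $i_XF$ is not exact, and so $b_1(\Sigma)>0$. The observer, however, sees only germs of symmetries and cannot know whether their flows exist for all times. Let us remove this assumption.
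\newpage

\section{Can a simply connected closed universe be anomalous?}\label{sec:rays}

The idea is to let the symmetries act on the light rays through $\Sigma$, which form a compact manifold (for the space of light rays see \cite{Low}). Each ray is replaced by the whole affine line of its parameter, whether or not the geodesic is complete. On the resulting space the symmetries become complete.

\begin{pf}[PROOF OF THEOREM \ref{th:one}]
Suppose that the image of $\pi_1(\Sigma)$ is finite. A component $\Sigma'$ of the preimage of $\Sigma$ in $\tM$ is then a closed spacelike hypersurface. Since $\tM$ is time-orientable, $\Sigma'$ has a future unit normal $\nu$. Let
\begin{equation}
 N\;:=\;\{k\in T\tM|_{\Sigma'}\;:\;g(k,k)=0,\ g(k,\nu)=-1\},
\end{equation}
which is a compact manifold, and let $N_\epsilon:=N\times(-\epsilon,\epsilon)$.

\emph{Step 1: an action of $\cG$ on $N\times\R$.} Let $\mathcal P$ be the bundle of future null directions of $\tM$, foliated by the lifts of the null geodesics. Null vectors are transverse to $\Sigma'$, so $N\cong\mathcal P|_{\Sigma'}$ is a hypersurface transverse to this foliation. For small $\epsilon$, the map sending $(k,s)$ to the direction at the parameter $s$ of the geodesic $s\mapsto\exp(sk)$ is therefore a local diffeomorphism $N_\epsilon\to\mathcal P$.

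Each $X\in\fg$ lifts naturally to $\mathcal P$, and hence to a vector field $X^\sharp$ on $N_\epsilon$. The map $X\mapsto X^\sharp$ preserves brackets. A local isometry sends null geodesics to null geodesics, and changes their affine parameters by affine maps. Thus
\begin{equation}\label{eq:sharp}
 X^\sharp\;=\;X^N+\big(a_X(k)+b_X(k)\,s\big)\,\partial_s ,
\end{equation}
where $X^N$ is a vector field on $N$ and $a_X,b_X\in C^\infty(N)$.

Formula (\ref{eq:sharp}) defines $X^\sharp$ on all of $N\times\R$. The bracket relations are polynomial in $s$, so they remain true. The extended fields are complete, because $N$ is compact and the equation for $s$ is affine. By Palais' theorem $\cG$ acts on $N\times\R$, mapping each line $\{k\}\times\R$ affinely onto another such line.

\emph{Step 2: an equivariant map.} On $N_\epsilon$ put $\varphi(k,s):=f(\exp(sk))$. This map is analytic in $s$ and satisfies $X^\sharp\varphi_Y=\varphi_{[X,Y]}$. Hence
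\begin{equation}\label{eq:loc}
 \varphi(e^{X}w)=e^{X}\varphi(w)\qquad
 \text{whenever } e^{tX}w\in N_\epsilon\text{ for all }t\in[0,1].
\end{equation}
Let $W:=\cG\cdot N_\epsilon$, an invariant open subset of $N\times\R$. I claim that the maps $h^{-1}\circ\varphi\circ h$, defined on $h^{-1}N_\epsilon$ for $h\in\cG$, agree on their overlaps.

Fix $k\in N$. For $h\in\cG$, the set $I_h:=\{s:h(k,s)\in N_\epsilon\}$ is a non-empty open interval, and $\psi_h(s):=h^{-1}\varphi(h(k,s))$ is analytic on it. Let $h'=e^Xh$ with $X$ small. By eq.~(\ref{eq:loc}), $\psi_{h'}=\psi_h$ near the midpoint of $I_h$, and hence on $I_h\cap I_{h'}$. Since $\cG$ is connected, any two of the $\psi_h$ are joined by a finite chain in which consecutive functions agree on a non-empty interval.

Such a chain defines a single analytic function on the union of its intervals. Indeed, the union of the first few intervals is an interval, and its intersection with the next one is connected, so the identity theorem applies at each stage. Thus any two of the $\psi_h$ agree wherever both are defined, which proves the claim. The maps $h^{-1}\circ\varphi\circ h$ therefore glue to a continuous map $W\to E$, which is equivariant by construction.

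\emph{Step 3: the contradiction.} By theorem \ref{th:ends}, $H^1_c(W)=0$. But the open inclusions $N_\epsilon\subset W\subset N\times\R$ induce maps
\begin{equation}
 H^1_c(N_\epsilon)\longrightarrow H^1_c(W)\longrightarrow H^1_c(N\times\R)
\end{equation}
whose composition is an isomorphism between non-zero spaces.
\end{pf}
\newpage

\section{Loops of space generated by the symmetries of the lift}\label{sec:loops}

Let us now take a regular closed universe of any dimension, with Cauchy surface $\Sigma$. Then $M$ is homeomorphic to $\R\times\Sigma$ \cite{Geroch}. An \emph{automorphism} will be an isometry preserving $F$. The automorphisms of $\tM$ form a Lie group, whose identity component $G$ is generated by the flows of $\fg$. The deck group $\Gamma\cong\pi_1(\Sigma)$ is a discrete subgroup of this Lie group, and
\begin{equation}
 \Gamma_0\;:=\;\Gamma\cap G
\end{equation}
is normal in $\Gamma$.

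\begin{theorem}\label{th:loops}
\textbf{\upshape THEOREM OF THE LOOPS GENERATED BY SYMMETRIES}

In an anomalous regular closed universe the group $\Gamma_0$ is infinite.
\end{theorem}

For compact aspherical manifolds the subgroup $\Gamma_0$ was studied in \cite{FW,Melnick}. In our non-compact setting the conclusion depends on the anomaly. For instance, the static product of $\R$ with a closed analytic Riemannian manifold without local Killing fields, with $F=0$, has $G=\R$ and $\Gamma_0=1$.

We need a finiteness property whose idea is due to Gromov \cite{Gromov} (see also \cite{DAmbra}). I include a proof adapted to our hypotheses.

\begin{lemma}\label{le:finite}
Let $K\subset\tM$ be a finite union of closed cubes in analytic charts. The automorphisms $\psi$ of $\tM$ such that $\psi(K)\cap K\neq\emptyset$ lie in finitely many cosets of $G$.
\end{lemma}
\begin{pf}
Fix two of the cubes, $Q$ and $Q'$. Let $\mathcal J$ be the set of triples $(x,y,L)$, where $x\in Q$, $y\in Q'$, and $L:T_x\tM\to T_y\tM$ is a linear map which pulls back the values at $y$ of the covariant tensors $g$, $\nabla^j\mathrm{Riem}$, $\nabla^jF$ ($j\geq0$) to their values at $x$. By analyticity, $\mathcal J$ is exactly the set of 1-jets of local automorphisms with source in $Q$ and target in $Q'$, the automorphism being $\exp_y\circ L\circ\exp_x^{-1}$ \cite[Ch.~VI, \S7]{KN}.

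The equations of $\mathcal J$ are polynomial in $L$, with coefficients in the ring of germs of analytic functions along the cube $Q\times Q'$. This ring is Noetherian \cite{Frisch}, so by Hilbert's basis theorem finitely many equations suffice. Hence $\mathcal J$ is definable in the o-minimal structure $\R_{\rm an}$, and is therefore a finite union of connected $C^1$ submanifolds \cite{DM}. It remains to show that two global automorphisms $\psi,\psi'$ lie in the same coset if their jets are joined by a $C^1$ path $(x_t,y_t,L_t)$, $0\leq t\leq1$, in $\mathcal J$.

Put $\psi_t:=\exp_{y_t}\circ L_t\circ\exp_{x_t}^{-1}$. Locally in $t$, this is a $C^1$ family of local automorphisms with a common domain. So $X_t:=(\partial_t\psi_t)\circ\psi_t^{-1}$ is a symmetry near $y_t$. It extends to an element of $\fg$, which depends continuously on $t$. Let $h_t\in G$ solve $\partial_th_t=X_t\circ h_t$ with $h_0=1$. Then $\partial_t(h_t^{-1}\circ\psi_t)=0$. The set of those $t$ for which $h_t^{-1}\circ\psi_t=\psi$ near $x_t$ is thus open and closed, and it contains $0$. It follows that $\psi'=h_1\psi$ near $x_1$, and hence everywhere.
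\end{pf}

\begin{pf}[PROOF OF THEOREM \ref{th:loops}]
Suppose that $\Gamma_0$ is finite, and let $p:\tM\to M$ be the covering map. For $K$ as in lemma \ref{le:finite}, put $V:=G\cdot\mathrm{int}K$. If $\gamma\in\Gamma$ satisfies $\gamma V\cap V\neq\emptyset$, then some element of $G\gamma$ maps a point of $K$ into $K$, because $\gamma$ normalizes $G$. Each coset of $G$ contains at most $|\Gamma_0|$ elements of $\Gamma$. By the lemma, only finitely many such $\gamma$ exist.

The function $n(x):=\#\{\gamma\in\Gamma:\gamma x\in V\}$ is therefore bounded on $V$. It is lower semicontinuous, and it is $G$-invariant because every $\gamma^{-1}V$ is. Its level sets $V_j:=\{x\in V:n(x)=j\}$ are thus locally closed and $G$-invariant. By theorem \ref{th:ends}, applied to the restriction of $f$, each $V_j$ is wide.

We have $V_j=V\cap p^{-1}(p(V_j))$. So $p:V_j\to p(V_j)$ is a local homeomorphism of Hausdorff spaces all of whose fibres have $j$ points, and hence a finite covering. By (W3), $p(V_j)$ is wide. The sets $p(\{n\geq j\})$ form a finite filtration of $p(V)$ by open sets, with differences $p(V_j)$, so $p(V)$ is wide by (W1). Letting $K$ exhaust $\tM$, we find by (W4) that $M$ is wide. This contradicts $M\cong\R\times\Sigma$.
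\end{pf}
\newpage

\section{Which three-dimensional spaces can the observer exclude?}\label{sec:six}

I will use the following known results. Acylindrical hyperbolicity enters only through the properties listed here.\footnote{The numbering of \cite{MO} is that of its arXiv version.}
\begin{enumerate}
\item[(F1)] An acylindrically hyperbolic group contains a non-abelian free group. Its solvable normal subgroups are finite, and its infinite normal subgroups are acylindrically hyperbolic. It is not a direct product of two infinite groups \cite[Thm.~3.7]{MO}.
\item[(F2)] Let $\Sigma$ be a closed orientable 3-manifold whose fundamental group is infinite and not acylindrically hyperbolic. Then $\Sigma$ satisfies condition (b) of theorem \ref{th:two}. Indeed, if $\Sigma$ is reducible, \cite[Cor.~2.2]{MO} and geometrization leave only $S^2\times S^1$ and its quotient $\R P^3\#\R P^3$. If $\Sigma$ is irreducible, it is Seifert fibred or has a virtually polycyclic group \cite[Cor.~2.9]{MO}. Such manifolds are finitely covered by circle bundles or torus bundles \cite{Scott,AFW}.
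\item[(F3)] (Auslander.) Let $R$ be a closed connected solvable normal subgroup of a Lie group $G$. The closure of the image in $G/R$ of a discrete subgroup of $G$ has solvable identity component \cite[Thm.~8.24]{Raghunathan}.
\end{enumerate}

\begin{pf}[PROOF OF THEOREM \ref{th:two}, (a)$\Rightarrow$(b)]
Passing to a finite cover does not change $\tM$. We may thus assume that $\Sigma$ is orientable and is itself the Cauchy surface. By theorem \ref{th:loops}, $\Gamma_0$ is infinite. In view of (F2), it is enough to suppose that $\Gamma$ is acylindrically hyperbolic and to reach a contradiction. By (F1), $\Gamma_0$ then contains a non-abelian free group, so $G$ is not solvable.

\emph{Step 1: the algebra.} Since $[c]\neq0$, we have $F_x\neq0$. As a module over the Lorentz algebra, the space of 2-forms at $x$ is the adjoint module $\mathfrak{sl}_2(\mathbb C)$, in which the centralizer of a non-zero element has real dimension two. A symmetry is determined by its 1-jet at $x$, so $\dim\fg\leq4+2$.

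Let $\fr=\hr/\R z$ be the radical of $\fg$. By the first statement of lemma \ref{le:alg} there is $\omega=\sum X_i\wedge Y_i\in\Lambda^2\fr$ with $\sum[X_i,Y_i]=0$ in $\fg$ and $\sum c(X_i,Y_i)=1$. Hence $\dim\fr\geq2$. The non-zero semisimple algebra $\fs:=\fg/\fr$ has dimension at most four, and therefore exactly three. Then $\dim\fr\leq3$, so $\omega$ is decomposable: $\omega=X\wedge Y$, with $[X,Y]=0$ and $c(X,Y)=1$.

\emph{Step 2: $\Sigma$ is aspherical.} By eq.~(\ref{eq:Xf}), the map $(f_Y,-f_X):\tM\to\R^2$ is a submersion which turns the flows of $X$ and $Y$ into translations. As in eq.~(\ref{eq:split}), $\tM\cong\R^2\times B$, where $B$ is a connected and simply connected surface. The universal cover $\widetilde\Sigma$ is homotopy equivalent to $B$. If $B=S^2$, Poincar\'e duality gives $H^1_c(\widetilde\Sigma)=H_2(\widetilde\Sigma;\R)=\R$. Then $\Gamma$ has two ends and is virtually cyclic, against (F1). So $B=\R^2$, the manifold $\Sigma$ is aspherical, and $\Gamma$ is torsion-free.

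\emph{Step 3: $\Gamma$ embeds in $\mathrm{Aut}(\fs)$.} Let $R$ be the connected radical of $G$, and let $S:=G/R$. Conjugation gives an action of $\Gamma$ on $S$, and a homomorphism $\rho:\Gamma\to\mathrm{Aut}(\fs)$. The group $\Gamma_0\cap\ker\rho$ lies in the preimage of the centre of $S$, so it is solvable. Being normal in $\Gamma$, it is finite by (F1), and hence trivial. The normal subgroups $\Gamma_0$ and $\ker\rho$ thus generate their direct product, which is an infinite normal subgroup of $\Gamma$. By (F1) again, $\ker\rho$ is finite, and hence trivial.

The group $\mathrm{Aut}(\fs)$ is $SO(3)$ or $PGL_2(\R)$. In both cases the stabilizer of a line or a plane of $\fs$ is virtually solvable. Therefore
\begin{equation}\label{eq:irr}
 \rho(\Gamma_0)\ \text{preserves no proper non-zero subspace of }\fs .
\end{equation}

\emph{Step 4: the image is discrete.} Let $D$ be the image of $\Gamma_0$ in $S$. By (F3), the Lie algebra of its closure is solvable. This algebra is $\rho(\Gamma_0)$-invariant, so it vanishes by (\ref{eq:irr}). Thus $D$ is discrete.

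Suppose that $\rho(\Gamma)$ is not discrete. Since $\mathrm{Ad}:S\to\mathrm{Aut}(\fs)$ is a local isomorphism, there are $s_j\in S\setminus\{1\}$ and $\gamma_j\in\Gamma$ with $s_j\to1$ and $\mathrm{Ad}\,s_j=\rho(\gamma_j)$. The elements $s_j$ and $\gamma_j$ induce the same automorphism of the connected group $S$, so $s_j$ normalizes $D$. The normalizer of $D$ in $S$ is then closed and not discrete, and so it contains a non-trivial one-parameter subgroup. This subgroup centralizes the discrete group $D$. Its generator is fixed by $\mathrm{Ad}\,D=\rho(\Gamma_0)$, against (\ref{eq:irr}).

We have shown that $\Gamma$ is isomorphic to an infinite, torsion-free, discrete subgroup of $\mathrm{Aut}(\fs)$. The latter must then be $PGL_2(\R)$, and $\Gamma$ acts freely and properly on the hyperbolic plane. Hence $H_3(\Gamma;\Z/2)=0$. But by step 2, $H_3(\Gamma;\Z/2)=H_3(\Sigma;\Z/2)\neq0$.
\end{pf}

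\begin{pf}[PROOF OF THEOREM \ref{th:two}, (b)$\Rightarrow$(a)]
In each case we construct a geodesically complete, globally hyperbolic analytic background, with time coordinate $T$, having two commuting local symmetries with $F(X,Y)=1$.

\emph{Torus bundles.} After passing to a finite cover, the monodromy is a matrix $e^{C}\in SL_2(\Z)$ with $C$ real and traceless. On $\R\times\R^2\times\R$ put
\begin{equation}
 g=-dT^2+|e^{-sC}dx|^2+ds^2,\qquad F=dx^1\wedge dx^2 .
\end{equation}
Both tensors are invariant under the integer translations of $x$ and under $(x,s)\mapsto(e^Cx,s+1)$. The quotient is the static product of $\R$ with the torus bundle, so it is geodesically complete and globally hyperbolic. Take $X=\partial_{x^1}$ and $Y=\partial_{x^2}$.

\emph{Circle bundles.} Let $\Sigma$ be a principal $\R/\Z$-bundle over a closed oriented surface $B$, and let $g_B$ be a metric of constant curvature on $B$. We choose harmonic 1-forms $\alpha,\beta$ on $B$ such that $\alpha\wedge\beta$ represents the curvature class of the bundle. If the Euler number vanishes, take $\alpha=\beta=0$. Otherwise $B$ has positive genus, since $\pi_1(\Sigma)$ is infinite, and such forms exist by Poincar\'e duality.

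There is then a connection form $\sigma_0$ with $d\sigma_0=\alpha\wedge\beta$. The local trivializations in which its potentials are analytic have analytic transition functions, and they make $\Sigma$ and $\sigma_0$ analytic. On $\R\times\Sigma$ put
\begin{equation}
 \sigma:=\sigma_0+T\beta,\qquad \theta:=dT+\alpha,\qquad
 g:=-dT^2+\sigma^2+g_B,\qquad F:=\theta\wedge\sigma .
\end{equation}
Then $d\theta=0$ and $d\sigma=\theta\wedge\beta$, so $dF=0$. Let $Y$ be the generator of the circle action, which is a symmetry. Write locally $\beta=dw$, with $w$ a function on $B$, and put $X:=\partial_T-wY$. This field preserves $dT$, $\alpha$ and $g_B$, and
\begin{equation}
 L_X\sigma\;=\;i_X(\theta\wedge\beta)+d(\sigma(X))\;=\;\beta-dw\;=\;0 .
\end{equation}
So $X$ is a symmetry, $[X,Y]=0$ and $F(X,Y)=1$.

The Riemannian metric $g_+:=dT^2+\sigma^2+g_B$ is complete, because $T$ is proper and has bounded gradient. The $g_+$-length of a causal curve is at most $\sqrt2\,|\Delta T|$. Hence $T$ takes every value exactly once on each inextendible causal curve, and its level sets are Cauchy surfaces.

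Along a geodesic, $\kappa:=\sigma(\dot x)$ is constant. By the usual Kaluza--Klein reduction, the projection of the geodesic to $(\R\times B,-dT^2+g_B)$ obeys the Lorentz force law for the field $\kappa\,\theta\wedge\beta$. This field is bounded with respect to the parallel Riemannian metric $dT^2+g_B$. By Gronwall's inequality the $g_+$-speed grows at most exponentially in the affine parameter, so the geodesic is complete.
\end{pf}
\newpage

\section{On the role of the hypotheses and on the Principle of Equivalence}\label{sec:hyp}

None of the three global hypotheses of theorem \ref{th:one} can be dropped.
\begin{itemize}
\item \emph{Compactness of $\Sigma$.} Minkowski space with $F=dx^1\wedge dx^2$ is analytic, anomalous and contractible.
\item \emph{Spacelike character of $\Sigma$.} The same background contains embedded 3-spheres. After removing a point it is even diffeomorphic to $\R\times S^3$.
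\item \emph{Analyticity.} Give any closed 3-manifold $\Sigma$ a metric $h$ which is flat on a ball. Put $g=-dT^2+h$ and $F=d(\chi\,x^1dx^2)$, where $\chi$ is a smooth cut-off supported in the ball and equal to $1$ near its centre. A lift at the centre finds the same anomaly as in the first example.
\end{itemize}

Segre also asked whether non-vanishing of the second cohomology of the Killing algebra implies a non-trivial topology. It does not. A Kasner space-time with distinct exponents is contractible, while its Killing algebra is $\R^3$, with $H^2\neq0$. Nor does $H^2\neq0$ imply multiple connectivity when space is closed, as is shown by the static product of $\R$ with a slightly squashed Berger sphere, whose Killing algebra is $\R\oplus\mathfrak u(2)$. The information is carried by the particular class $[c]$ selected by the electromagnetic field.

The first example also shows that an anomalous algebra of constants of motion is compatible with special relativity on $\R^4$. The anomaly therefore gives no reason to change the topology of the flat reference space-time in the Principle of Equivalence, as was contemplated in \cite{Segre}. The observer's conclusion comes from combining an ordinary local law with the assumptions that space is closed and that the fields are analytic. As in the original thought experiment, it presupposes exact knowledge of the fields inside the lift; nothing is claimed about approximate symmetries.

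One point remains open. Theorem \ref{th:one} uses no completeness, whereas the exclusion of hyperbolic and non-geometric spaces in theorem \ref{th:two} does. The construction of section \ref{sec:rays} does not remove this hypothesis, because the light rays through $\widetilde\Sigma$ no longer form a compact manifold when $\pi_1(\Sigma)$ is infinite. I do not know whether the list of six geometries stays the same when the symmetries of $\tM$ are allowed to be incomplete.

\newpage
\end{document}
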